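# A Čech–Koszul proof of Hüttemann's theorem on the derived category of a regular toric scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hüttemann proved that the unbounded derived category of a regular toric scheme over any commutative ring is obtained from a category of diagrams of complexes by inverting the maps detected by finitely many twisted homotopy limits. He also identified the cofibrant objects of the corresponding model structure. We give a short proof of the full theorem. The equivalence of categories needs only the contracting homotopy of a Čech complex and the choice of a maximal non-acyclic Koszul complex. The model structure then follows from a pullback construction, without localisation theory.

## 1. Introduction

### The theorem

Let $A$ be a commutative ring, $\Sigma$ a finite regular fan, and $X$ the associated toric $A$-scheme, with charts $U_\sigma=\operatorname{Spec}A^\sigma$. We identify a cone with its set of rays. Thus $\Sigma$ is a simplicial complex, and $\emptyset$ is the zero cone. For $k\in\mathbb Z^{\Sigma(1)}$ put $\mathcal O(k)=\mathcal O(\sum k_\rho D_\rho)$, where the $D_\rho$ are the invariant divisors. A cone also stands for its indicator vector in $\mathbb Z^{\Sigma(1)}$.

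A *presheaf* $C$ consists of unbounded chain complexes $C^\sigma$ of $A^\sigma$-modules, with functorial $A^\sigma$-linear structure maps $C^\sigma\to C^\tau$ for $\tau\subseteq\sigma$. Presheaves form a category $\mathbf{Pre}$. The words *quasi-isomorphism*, *acyclic*, *injective* and *surjective* are meant cone by cone. Twists are defined by
$$C(k)^\sigma=\mathcal O(k)(U_\sigma)\otimes_{A^\sigma}C^\sigma .$$

A presheaf is a *sheaf* if all the maps $A^\tau\otimes_{A^\sigma}C^\sigma\to C^\tau$ are isomorphisms, and a *homotopy sheaf* if they are quasi-isomorphisms. By gluing, sheaves are the same as complexes of quasi-coherent sheaves on $X$.

The *$c$-structure* on $\mathbf{Pre}$ is the projective model structure. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections.

Call a cone *branching* if it lies in at least two maximal cones, and put
$$R=\{\emptyset\}\cup\{\sigma\in\Sigma:\ \sigma\setminus\rho\text{ is branching for some }\rho\in\sigma\}.$$
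Faces of branching cones are branching, so $R$ is closed under taking faces. If $\Sigma$ is complete, then $R=\Sigma$. We check in §6 that $R$ is the recursively defined set $R_\Sigma$ of [H]. Let $W$ be the class of maps $C\to D$ in $\mathbf{Pre}$ such that
$$\operatorname{holim}C(-\sigma)\longrightarrow\operatorname{holim}D(-\sigma)$$
is a quasi-isomorphism for every $\sigma\in R$.

**Theorem** (Hüttemann [H, Theorem 4.6.1 and Corollary 4.6.2]).

**(a)** *The inclusion of sheaves induces an equivalence $D(\mathrm{Qco}\,X)\simeq\mathbf{Pre}[W^{-1}]$.*

**(b)** *A map of homotopy sheaves lies in $W$ if and only if it is a quasi-isomorphism.*

**(c)** *There is a model structure on $\mathbf{Pre}$ whose weak equivalences are the maps in $W$ and whose fibrations are the surjections. It is the colocal model structure of [H]. Its homotopy category is equivalent to $D(\mathrm{Qco}\,X)$, and its cofibrant objects are exactly the $c$-cofibrant homotopy sheaves.*

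**(d)** *A morphism $f$ of $D(\mathrm{Qco}\,X)$ is invertible if and only if $\operatorname{Hom}(\mathcal O(\sigma)[\ell],f)$ is bijective for all $\sigma\in R$ and $\ell\in\mathbb Z$.*

### Previous work

The only earlier proof of the whole theorem that I know is Hüttemann's. Parts of it have counterparts elsewhere.

- Meazzini [M, Theorem 5.7] identifies the homotopy category of homotopy sheaves with $D(\mathrm{Qco}\,X)$ for finite-dimensional Noetherian separated schemes, again using model categories. The analogous comparison for complexes of $\mathcal O_X$-modules with quasi-coherent homology is due to Bökstedt and Neeman [BN].
- Hanlon, Hicks and Lazarev [HHL] prove that the Thomsen collection of line bundles generates the derived category of a smooth toric variety over an algebraically closed field. They do so by resolving the diagonal.
- Ito and Olander [IO] characterise when the tensor products of all powers of given line bundles generate the derived category of a Noetherian scheme.

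These results do not supply the set $R$ over an arbitrary ring, and we use none of them.

### What is new

The contribution is the proof. Hüttemann first constructs the colocalisation abstractly and deduces the equivalence at the end. We write down the inverse equivalence $L$ by a finite formula, and show that *every* presheaf $C$ is naturally $W$-equivalent to the sheaf $LC$. The steps compare as follows.

| Step | In [H] | Here |
|---|---|---|
| Detecting acyclicity | Induction over quotient fans, with restriction, extension by zero and cofibrancy hypotheses | One maximal choice (Proposition 2) |
| Replacing presheaves by sheaves | Injective model structures, fibrant replacement, comparison of limits, derived adjunction | One Čech complex (Proposition 3) |
| Model structure and cofibrant objects | Hirschhorn's existence and cellularity theorems, transfinite induction | One pullback (Lemma 4) |

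Parts (a) and (b) use only elementary homological algebra. Parts (c) and (d) also use the projective model structure on complexes of modules over a ring. No descent theorem for derived categories, compactness argument, Brown representability or Bousfield localisation is needed. The proof also describes all cofibrations in (c).

The ingredients have classical sources. The functor $L$ is a Čech form of the coherator [TT, Appendix B]. Koszul complexes are used to prove generation in [BN] and [BV]. Observation (iii) in §3 is the argument of Step 2 of [H, Proposition 3.3.5]. Building a model structure from a functor like $L$ is in the spirit of [BF, Appendix A].

### Toric facts

We use three standard facts [F], all immediate from the monomial description of the charts.

- **(T1)** The $U_\sigma$ are affine, they cover $X$, and $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$.
- **(T2)** Each $\mathcal O(k)$ is trivial on each $U_\sigma$.
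- **(T3)** If $\rho\notin\tau$, the natural map $\mathcal O(-\rho)\to\mathcal O$ is an isomorphism on $U_\tau$. If $\rho\in\tau$, it is given in a trivialisation by an element $x\in A^\tau$ with $A^\tau[1/x]=A^{\tau\setminus\rho}$.

The maps $A^\sigma\to A^\tau$ are flat. Hence homotopy sheaves are closed under quasi-isomorphisms, as well as under mapping cones, retracts and twists. By (T2), twisting is exact, and each individual structure map of $C(k)$ is isomorphic to the corresponding structure map of $C$.

## 2. The Čech complex

Order the finite set $\Sigma$ linearly. For nonempty $I\subseteq\Sigma$, let $\sigma_I$ be the intersection of the cones in $I$. For a $\Sigma^{\rm op}$-diagram $D$ of complexes, let $\check C D$ be the total complex of
$$\bigoplus_{|I|=1}D^{\sigma_I}\longrightarrow\bigoplus_{|I|=2}D^{\sigma_I}\longrightarrow\cdots,$$
with the alternating Čech differential. There are finitely many columns, so unboundedness causes no difficulty. The functor $\check C$ is exact, commutes with mapping cones and preserves quasi-isomorphisms.

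**Lemma 1.** *Let $\mu\in\Sigma$.*

1. *The augmentation $D^\mu\to\check C(\tau\mapsto D^{\mu\cap\tau})$ is a quasi-isomorphism.*
2. *If $D^\tau\to D^{\mu\cap\tau}$ is a quasi-isomorphism for every $\tau$, then $\check C D\simeq D^\mu$.*

*Proof.* The augmented complex in (1) has a term $D^{\mu\cap\sigma_I}$ for each $I\subseteq\Sigma$, the term for the empty set being $D^\mu$. Adding $\mu$ to $I$ does not change this term. So the usual homotopy on alternating cochains, $(hc)_{\tau_1\dots\tau_p}=c_{\mu\tau_1\dots\tau_p}$, contracts the augmented complex.

For (2), use the quasi-isomorphisms $\check C D\to\check C(\tau\mapsto D^{\mu\cap\tau})\leftarrow D^\mu$. ∎

We recall why $\check C$ computes the homotopy limit. The category $\mathbf{Pre}$ is the category of complexes in the abelian category $\mathcal A$ of presheaves concentrated in degree $0$. Define $F_\tau\in\mathcal A$ by $F_\tau^\sigma=A^\sigma$ for $\sigma\subseteq\tau$, and $F_\tau^\sigma=0$ otherwise. Then $\operatorname{Hom}(F_\tau,M)=M^\tau$, so $F_\tau$ is projective. Put
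$$G_p=\bigoplus_{|I|=p+1}F_{\sigma_I}\qquad(p\ge0),$$
with the simplicial differential (compare [M, §3]).

The complex $G^\sigma$ is the chain complex, with coefficients in $A^\sigma$, of the full simplex on the nonempty set $\{\tau:\tau\supseteq\sigma\}$. Thus $G$ is a finite projective resolution of $\mathcal O$, and $\operatorname{Hom}^\bullet(G,C)\cong\check C C$.

The same construction with every $A^\sigma$ replaced by $A$ resolves the constant diagram $A$, which represents $\lim$. So $\check C$ computes the right derived functor of $\lim$, which is $\operatorname{holim}$. Since twisting is an exact autoequivalence, we obtain natural identifications
$$\operatorname{holim}C(-k)\simeq\check C\,C(-k)\cong\operatorname{Hom}^\bullet(G(k),C)\simeq R\operatorname{Hom}_{\mathcal A}(\mathcal O(k),C).\tag{1}$$

Call $C$ *null* if $\check C\,C(-\sigma)$ is acyclic for all $\sigma\in R$. Null presheaves are closed under shifts and extensions. A map lies in $W$ exactly when its mapping cone is null. For an injection one may use the cokernel instead, and for a surjection the kernel. The class $W$ contains the quasi-isomorphisms, satisfies two-out-of-three and is closed under retracts.

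## 3. Detecting acyclicity: proof of (b)

**Proposition 2.** *A null homotopy sheaf $C$ is acyclic.*

*Proof.* For a presheaf $E$ and a cone $\sigma$, form the Koszul complex
$$E/\sigma=E\otimes\bigotimes_{\rho\in\sigma}\big[\mathcal O(-\rho)\to\mathcal O\big],$$
where each bracket lies in degrees $1$ and $0$. Thus $E/\rho$ is the mapping cone of $E(-\rho)\to E$, and $E/\sigma$ is obtained by iterating this operation in any order. In particular, each $C/\sigma$ is a homotopy sheaf. We make three observations.

(i) *If $\sigma\in R$, then $\check C(C/\sigma)$ is acyclic.* Indeed, $C/\sigma$ has a finite filtration whose quotients are shifts of the $C(-\tau)$ with $\tau\subseteq\sigma$. All these $\tau$ lie in $R$.

(ii) *If $\sigma\not\subseteq\tau$, then $(C/\sigma)^\tau$ is acyclic.* By (T3), any $\rho\in\sigma\setminus\tau$ exhibits it as the mapping cone of an isomorphism.

(iii) *If $E$ is a homotopy sheaf and $E/\rho$ is acyclic, then $E^\tau\to E^{\tau\setminus\rho}$ is a quasi-isomorphism for all $\tau\ni\rho$.* The element $x$ of (T3) acts invertibly on $H_*(E^\tau)$. So both maps $E^\tau\to E^\tau[1/x]\to E^{\tau\setminus\rho}$ are quasi-isomorphisms.

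Suppose that $C=C/\emptyset$ is not acyclic. Choose $\sigma$ maximal among the cones in $R$ for which $E=C/\sigma$ is not acyclic. Since $E$ is a homotopy sheaf, there is a maximal cone $\mu$ of $\Sigma$ with $E^\mu$ not acyclic. By (ii), $\sigma\subseteq\mu$.

We claim that $E^\tau\to E^{\mu\cap\tau}$ is a quasi-isomorphism for every $\tau$. If $\tau\subseteq\mu$, it is the identity. If $\sigma\not\subseteq\tau$, both sides are acyclic by (ii). In the remaining case $\sigma\subseteq\tau\not\subseteq\mu$, so $\sigma$ is branching. For each $\rho\in\tau\setminus\mu$, the cone $\sigma\cup\rho$ then lies in $R$, and $E/\rho$ is acyclic by maximality of $\sigma$. Removing the rays of $\tau\setminus\mu$ one at a time and applying (iii) proves the claim.

Lemma 1(2) now gives $\check C E\simeq E^\mu$, which is not acyclic. This contradicts (i). ∎

Part (b) follows by applying Proposition 2 to the mapping cone.

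## 4. The inverse functor: proof of (a)

For a presheaf $C$ and a cone $\tau$, define presheaves $J_\tau C$ and $P_\tau C$ by
$$(J_\tau C)^\sigma=A^{\sigma\cap\tau}\otimes_{A^\tau}C^\tau,\qquad (P_\tau C)^\sigma=C^{\sigma\cap\tau}.$$
The first is a sheaf, because (T1) gives $A^{\nu}\otimes_{A^\sigma}A^{\sigma\cap\tau}=A^{\nu\cap\tau}$ for $\nu\subseteq\sigma$.

Both constructions are contravariant in $\tau$, and the structure maps of $C$ give a natural map $J_\tau C\to P_\tau C$. Take Čech complexes in the variable $\tau$:
$$LC=\check C(\tau\mapsto J_\tau C),\qquad PC=\check C(\tau\mapsto P_\tau C).$$
Then $LC$ is a sheaf, and we have natural maps
$$LC\xrightarrow{\ \lambda\ }PC\xleftarrow{\ \eta\ }C,\tag{2}$$
where $\eta$ is the augmentation.

**Proposition 3.** *For every presheaf $C$, the map $\eta$ is a quasi-isomorphism and $\lambda$ lies in $W$. If $C$ is a sheaf, then $\lambda$ is an isomorphism.*

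*Proof.* The assertion about $\eta$ is Lemma 1(1). If $C$ is a sheaf, each $J_\tau C\to P_\tau C$ is an isomorphism by definition, and hence so is $\lambda$.

In general, let $N_\tau$ be the mapping cone of $J_\tau C\to P_\tau C$. Its structure maps $N_\tau^\sigma\to N_\tau^{\tau\cap\sigma}$ are isomorphisms, and $N_\tau^\tau$ is acyclic. Both properties survive twisting, by (T2). So $N_\tau$ is null, by Lemma 1(2) with $\mu=\tau$. The mapping cone of $\lambda$ has a finite filtration whose quotients are shifts of the $N_\tau$. It is therefore null too. ∎

*Proof of (a).* The inclusion of sheaves sends quasi-isomorphisms into $W$. Conversely, let $f\in W$. Then $Lf\in W$ by (2) and two-out-of-three, so $Lf$ is a quasi-isomorphism by (b). Thus the inclusion and $L$ induce functors
$$D(\mathrm{Qco}\,X)\rightleftarrows\mathbf{Pre}[W^{-1}].$$
The zigzag (2) is a natural isomorphism $LC\cong C$ in $\mathbf{Pre}[W^{-1}]$. On sheaves, $\lambda^{-1}\eta\colon C\to LC$ is a natural quasi-isomorphism. Hence the two functors are inverse equivalences. ∎

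## 5. The model structure: proofs of (c) and (d)

The object $\bigoplus_\tau F_\tau$ is a small projective generator of $\mathcal A$, so $\mathcal A$ is equivalent to the category of modules over a ring. The $c$-structure is therefore an instance of the following standard result [Ho, §2.3].

> Unbounded complexes of modules over a ring form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Its cofibrations are injective, and bounded complexes of projectives are cofibrant.

**Lemma 4.** *Every injection $B\to Y$ factors as $B\hookrightarrow Y'\to Y$, where $Y'/B$ is a homotopy sheaf and $Y'\to Y$ is a surjection in $W$.*

*Proof.* Put $Z=Y/B$. Factor $\lambda\colon LZ\to PZ$ as a quasi-isomorphism $LZ\to E$ followed by a surjection $E\to PZ$. This surjection lies in $W$, so its kernel is null. Using the map $Y\to Z\to PZ$, set
$$Y'=Y\times_{PZ}E,$$
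and embed $B$ by $b\mapsto(b,0)$. The projection $Y'\to Y$ is surjective with the same null kernel, so it lies in $W$.

The map $Y'/B=Z\times_{PZ}E\to E$ is the pullback of the quasi-isomorphism $\eta$ along a surjection. By the five lemma it is a quasi-isomorphism. Thus $Y'/B\simeq E\simeq LZ$ is a homotopy sheaf. ∎

*Proof of (c).* Define a *cofibration* to be a $c$-cofibration whose cokernel is a homotopy sheaf. The category $\mathbf{Pre}$ is complete and cocomplete, all three classes are closed under retracts, and $W$ satisfies two-out-of-three.

By Proposition 2, the null homotopy sheaves are exactly the acyclic presheaves. So the cofibrations in $W$ are exactly the trivial $c$-cofibrations. One factorisation axiom and one lifting axiom are therefore inherited from the $c$-structure. We verify the other two.

*Factorisation.* Given $B\to Z$, factor it as an injection $B\to Y$ followed by a surjective quasi-isomorphism. Apply Lemma 4 to get $B\to Y'\to Y$. Then factor $B\to Y'$ as a $c$-cofibration $B\to C$ followed by a surjective quasi-isomorphism. Since $C/B\simeq Y'/B$, the map $B\to C$ is a cofibration. The composite $C\to Y'\to Y\to Z$ is a surjection in $W$.

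*Lifting.* Consider a lifting problem for a cofibration $i\colon B\to C$ against a surjection $p\colon Y\to Z$ in $W$. Pulling $p$ back along $C\to Z$ does not change its kernel. So we may assume that $Z=C$, and we must find a section of $p$ extending the given map $B\to Y$.

That map is injective because $i$ is. Lemma 4 factors it through $Y'$, and the composite $q\colon Y'\to Y\to C$ is a surjection in $W$. The induced surjection $Y'/B\to C/B$ has the same kernel as $q$, so it lies in $W$. It is a map of homotopy sheaves, so its kernel is acyclic by (b). Hence $q$ is a trivial $c$-fibration, and it has a section extending $B\to Y'$. Composing this section with $Y'\to Y$ gives the lift.

We have constructed a model structure with the stated cofibrant objects. It is right proper because every object is fibrant, and part (a) identifies its homotopy category.

It remains to compare it with the colocal structure of [H]. There the fibrations are also the surjections. The weak equivalences are the maps inducing equivalences on the homotopy function complexes $\operatorname{map}(\mathcal O(\sigma)[\ell],-)$ of the $c$-structure, for $\sigma\in R$ and $\ell\in\mathbb Z$. These function complexes are simplicial abelian groups, and the Dold–Kan correspondence gives
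$$\pi_i\operatorname{map}(\mathcal O(\sigma)[\ell],C)=H_{\ell+i}\,R\operatorname{Hom}_{\mathcal A}(\mathcal O(\sigma),C).$$
By (1), the colocal equivalences are exactly the maps in $W$. Weak equivalences and fibrations determine a model structure, so the two structures coincide. ∎

*Proof of (d).* The complex $G(\sigma)[\ell]$ is a bounded complex of projectives, quasi-isomorphic to the sheaf $\mathcal O(\sigma)[\ell]$. By (c) it is cofibrant. Every object is fibrant, and the usual path complex is still a path object. So morphisms out of $G(\sigma)[\ell]$ in $\mathbf{Pre}[W^{-1}]$ are chain homotopy classes. By (a) and (1), for every sheaf $C$,
$$\operatorname{Hom}_{D(\mathrm{Qco}\,X)}(\mathcal O(\sigma)[\ell],C)\cong H_\ell\operatorname{holim}C(-\sigma),$$
naturally in $C$. Up to isomorphism, $f$ is represented by a map of sheaves. The condition in (d) says that this map lies in $W$. By (b), this holds exactly when it is a quasi-isomorphism. ∎

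## 6. The set $R$ is Hüttemann's set

As a simplicial complex, the quotient fan $\Sigma/\rho$ is the link $\{\tau:\rho\notin\tau,\ \tau\cup\rho\in\Sigma\}$. In our notation, [H, Construction 3.3.3] sets $R_\Sigma=\{\emptyset\}$ if $\Sigma$ has a unique maximal cone, and otherwise
$$R_\Sigma=\{\tau,\ \tau\cup\rho\ :\ \rho\in\Sigma(1),\ \tau\in R_{\Sigma/\rho}\}.$$

We show that $R_\Sigma=R$ by induction on dimension. If there is a unique maximal cone, no cone is branching, and $R=\{\emptyset\}$.

Otherwise $\emptyset$ is branching, and both sets contain $\emptyset$ and every ray. A cone $\nu$ of the link of $\rho$ is branching there exactly when $\nu\cup\rho$ is branching in $\Sigma$. By induction, a nonempty cone $\tau$ of the link therefore lies in $R_{\Sigma/\rho}$ exactly when $(\tau\cup\rho)\setminus\rho'$ is branching for some $\rho'\in\tau$. As $\rho$ varies, the resulting cones $\tau\cup\rho$ are precisely the members of $R$ with at least two rays. The cones $\tau$ themselves lie in $R$ because $R$ is closed under faces. Hence $R_\Sigma=R$. ∎

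## 7. Remarks

1. The proof of Proposition 3 works for every twist. It follows that $W$ consists of the maps $f$ for which $Lf$ is a quasi-isomorphism, and that such maps induce quasi-isomorphisms on $\operatorname{holim}C(k)$ for all $k$. Enlarging $R$ therefore does not change the model structure.

2. If $C$ is a homotopy sheaf, each $J_\tau C\to P_\tau C$ is a quasi-isomorphism by definition, and hence so is $\lambda$. The zigzag (2) then identifies the homotopy category of homotopy sheaves with $D(\mathrm{Qco}\,X)$. This uses only (T1), so it also recovers the non-toric comparison [H, Theorem 4.5.1].

3. Properties (T1)–(T3) are preserved by pullback along an affine morphism. The proof never uses injectivity of $\mathcal O(-\rho)\to\mathcal O$. So the theorem holds, with the pulled-back charts and line bundles, for every scheme affine over $X$. This includes all closed subschemes of $X$, however singular.
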